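# Exact solvability and path regularity criteria for damped plate and wave equations with a random point force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnaubelt and Veraar solved the structurally damped plate equation with a white-noise point force in $L^q$ for $1<q<d/(d-1)$. We treat this equation and its wave analogue on every bounded open set, for every $1<q<\infty$ and every Muckenhoupt weight. We give necessary and sufficient conditions for solvability, for path continuity, and for Hölder-type moduli of continuity. In the unweighted case we obtain the missing endpoint regularity and show that the range of $q$ is optimal. With weights we obtain a Hilbert space theory and point feedback in every dimension. We also find critical spaces in which the solution exists but is unbounded on every time interval.

## 1. Introduction and results

Let $S\subset\mathbb R^d$ be bounded and open, with $0\in S$. Let $\rho>0$, $m\in\{1,2\}$ and $L=(-\Delta_D)^{m/2}$, where $\Delta_D$ is the Dirichlet Laplacian. On $[0,T]\times S$ we consider
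$$
\ddot u+\rho L\dot u+L^2u=f(t,x,u,\dot u)+b(t,x,u,\dot u)\,\partial_tw_1+\big[G(t,u,\dot u)+C(t,u,\dot u)\dot\beta\big]\delta_0 . \tag{1}
$$
Here $w_1$ is a distributed Wiener noise, $\beta$ is an independent real Brownian motion, and $G,C$ are real functionals of the state. The case $m=2$ is the hinged plate and $m=1$ is the damped wave equation.

### Previous results

Maslowski [Ma] treated $d=1$. The best result I know in general dimension is that of Schnaubelt and Veraar [SV, Theorem 5.1], which builds on [NVW2]. For $m=2$, a $C^4$ domain and $1<q<d/(d-1)$, it gives a unique continuous solution $(u,\dot u)$ in $(W^{2,q}\cap W_0^{1,q})\times L^q$. For regular initial data, the solution is $\lambda$-Hölder in the fractional domain of order $\delta$ when
$$
\lambda+\delta<\min\Big\{\frac12-\theta,\ \frac12-\frac d{2q'}\Big\},
$$
where $\theta$ measures the roughness of the distributed noise. Their Theorem 6.1 treats $m=1$ for $q<2d/(2d-1)$. Their Remark 5.2 discusses feedback from point values of $u$ for $d\le3$ and notes that the method fails for $d\ge4$.

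Several other results are related.

- Critical noise operators appear in the invariant measure criterion of [AHN] for linear additive equations, and in maximal $\gamma$-regularity [NVW3].
- Continuity of Ornstein–Uhlenbeck processes with independent coordinates was studied in [IMMTZ] and characterized in [Fe]. Condition (C) below is an analogue of these criteria. Here, however, the equation is nonlinear and one Brownian motion drives all scales.
- Unbounded stochastic convolutions for specially constructed semigroups appear in [VW].
- The use of weights to absorb singular noise comes from work on boundary noise [AB, BGPR].
- The deterministic clamped plate was treated in [DS]. Clamped conditions are not considered here.

### Setting

Fix $1<q<\infty$ and $w\in A_q(\mathbb R^d)$. We use the state $U=(Lu,\dot u)$ in
$$
X=L^q(S,w\,dx;\mathbb R^2),\qquad\text{and put}\qquad A=\mathsf DL,\quad \mathsf D=\begin{pmatrix}0&-1\\1&\rho\end{pmatrix}.
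$$
Section 2 shows that $P_t=e^{-tA}$ is an exponentially stable analytic semigroup on $X$ with a matrix kernel $K_t(x,y)$. Put $k_t(x)=K_t(x,0)e_2$. Let $X_\delta=D(A^\delta)$, with norm $\|y\|_\delta=\|A^\delta y\|$.

The filtration satisfies the usual conditions, and $W$ is a cylindrical Brownian motion on a separable Hilbert space $H$, independent of $\beta$. The mild form of (1) is
$$
U(t)=P_tU_0+I_1F(\cdot,U)(t)+I_2B(\cdot,U)(t)+I_3G(\cdot,U)(t)+I_4C(\cdot,U)(t), \tag{2}
$$
where $0\le\theta<\frac12$ and
$$
I_1y(t)=\int_0^tP_{t-s}y(s)\,ds,\qquad I_2\Phi(t)=\int_0^tA^\theta P_{t-s}\Phi(s)\,dW(s),
$$
$$
I_3g(t,x)=\int_0^tk_{t-s}(x)g(s)\,ds,\qquad I_4c(t,x)=\int_0^tk_{t-s}(x)c(s)\,d\beta(s)\qquad(x\ne0).
$$
For a finite measure $\mu$ on $[0,T]$ and a Hilbert-valued function $\phi(t,x)$, write
$$
[\phi]_\mu=\Big\|\Big(\int|\phi(t,\cdot)|^2\mu(dt)\Big)^{1/2}\Big\|_{L^q(S,w)}.
$$

**Hypothesis (H).** The initial value $U_0$ is $X$-valued and $\mathcal F_0$-measurable. The coefficients are measurable, adapted maps on $[0,T]\times\Omega\times X$ with the following properties, uniformly in $(t,\omega)$.

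- $F$ is $X$-valued, $G$ and $C$ are real, and all three are Lipschitz and of linear growth.
- $B$ takes values in $\gamma(H,X)=L^q(S,w;H\times H)$. Uniformly over probability measures $\mu$, and for $\phi,\psi$ with finite $[\,\cdot\,]_\mu$ and $L^2(\mu;X)$ norms,
$$
[B(\cdot,0)]_\mu\lesssim1,\qquad [B(\cdot,\phi)-B(\cdot,\psi)]_\mu\lesssim[\phi-\psi]_\mu+\|\phi-\psi\|_{L^2(\mu;X)}.
$$

By homogeneity, the last inequality holds for all finite measures. For $w=1$, the assumptions of [SV] imply (H), their diffusion coefficient being $A^\theta B$.

Hypothesis (H) holds with $\theta=0$, for all $q$ and $w$, if $f,b$ are uniformly Lipschitz and of linear growth and $w_1=\sum_n\chi_n(x)\beta_n(t)$ with independent Brownian motions $\beta_n$ and $\sum\chi_n^2\in L^\infty$. Indeed, $L^{-1}$ is bounded on $L^q(S,w)$, and hence on its Hilbert-valued extensions.

Let $p=\max\{2,q\}$. A **solution** is a measurable adapted $X$-valued process that has paths in
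$$
\mathcal P=L^q(S,w;L^p(0,T;\mathbb R^2))\subset L^p(0,T;X)
$$
and satisfies (2) almost surely for each $t$.

### The main theorem

Put $\mathbb B_j=\{|x|<2^{-j/m}\}$, $J_l=\{j:2^l\le j<2^{l+1}\}$, $\frac1r=(\frac1q-\frac12)_+$ and $\operatorname{Lg}h=\log(e+1/h)$. For $j,l\ge0$ define
$$
a_j=2^{j(d/m-1/2)}\,w(\mathbb B_j)^{1/q},\qquad \hat a_l=2^{l/2}\|a\|_{\ell^r(J_l)}.
$$

**Theorem 1.** Assume (H).

**(i) Solvability.** If
$$
\sum_ja_j^q<\infty, \tag{E}
$$
then (2) has a solution, unique up to modification. If (E) fails, every solution satisfies $C(t,U(t))=0$ for almost all $(t,\omega)$. In particular, there is then no solution if $C$ never vanishes.

**(ii) Continuity.** If
$$
\sum_l\hat a_l^{\,q}<\infty, \tag{C}
$$
then (E) holds and $U$ has a version in $C([0,T];X)$. If (E) holds, (C) fails and $C\equiv1$, then almost surely $U$ is essentially unbounded in $X$ on every time interval.

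**(iii) Modulus of continuity.** Assume (E). Let $\lambda>0$, $\delta\ge0$, $\lambda+\delta<\frac12-\theta$ and $\sigma\in\mathbb R$. If
$$
\sup_{j\ge1}\,2^{j(\lambda+\delta)}j^{1/2-\sigma}a_j<\infty, \tag{M}
$$
then a version of $V(t)=U(t)-P_tU_0$ satisfies
$$
\sup_{0\le t<t+h\le T}\frac{\|V(t+h)-V(t)\|_\delta}{h^\lambda(\operatorname{Lg}h)^\sigma}<\infty\quad\text{a.s.}
$$
If (M) fails and $C\equiv1$, this supremum is almost surely infinite for every version.

Thus each condition is necessary and sufficient for its conclusion to hold for all coefficients satisfying (H). If $U_0\in X_\eta$ with $\eta>\lambda+\delta$, then (iii) also holds for $U$ in place of $V$.

Consider the $A_q$ weights $w=|x|^\gamma(\operatorname{Lg}|x|)^{-\nu}$, where $-d<\gamma<d(q-1)$. For these,
$$
a_j\asymp2^{-j\kappa}(j+1)^{-\nu/q},\qquad \kappa=\frac12-\frac dm+\frac{d+\gamma}{mq}.
$$
Substituting in (E), (C) and (M) gives the following.

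**Corollary 2.**

1. *No weight.* Here $\kappa=\frac12-\frac d{mq'}$, and (E) holds exactly when $\kappa>0$. So the ranges of $q$ in [SV] are optimal. If $0\le\delta<\kappa<\frac12-\theta$, then, with a finite random constant,
$$
\|V(t+h)-V(t)\|_\delta\lesssim h^{\kappa-\delta}\sqrt{\operatorname{Lg}h}.
$$
Neither the power of $h$ nor that of the logarithm can be improved.
2. *Every exponent.* If $\nu=0$ and $q(d-\frac m2)-d<\gamma<d(q-1)$, there is a unique continuous solution. This interval is never empty. In particular, the plate equation is well posed in the Hilbert space $L^2(S,|x|^\gamma;\mathbb R^2)$ for $d-2<\gamma<d$.
3. *Critical spaces.* If $\kappa=0$, then (E) holds exactly when $\nu>1$, and (C) holds exactly when $\nu>\max\{1,q/2\}$. So for $d\ge2$ the plate equation has continuous solutions at $q=d/(d-1)$ with the weight $(\operatorname{Lg}|x|)^{-\nu}$, $\nu>1$. For $\kappa=0$, $q>2$, $1<\nu\le q/2$ and $C\equiv1$, the solution exists but is unbounded on every interval.

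Theorem 1 also removes the boundary regularity assumed in [SV]. The solutions of [SV] belong to our path space on every $[0,T']$ with $T'<T$, so they coincide with ours.

The sufficiency proofs rest on a pathwise multiscale estimate (Lemma 6). It remains effective in the critical cases, where $\|k_t\|$ behaves like $t^{-1/2}$ up to logarithms and the theorem of [NVW2] does not apply. Section 6 treats point feedback.

### Standard tools

Write $\|\cdot\|_n$ for the $L^n(\Omega)$ norm and $\mathcal M$ for the Hardy–Littlewood maximal operator. Functions are extended by zero outside $S$.

**(T1)** The operator $\mathcal M$ is bounded on $L^q(w)$, and $[\mathcal M\phi]_\mu\lesssim[\phi]_\mu$ uniformly in $\mu$. This is the weighted Fefferman–Stein inequality [AJ].

**(T2)** For $1<n<\infty$, a separable Hilbert space $\mathcal H$ and adapted $\Psi$, the Itô isomorphism [NVW1] gives
$$
\Big\|\int\Psi\,dW\Big\|_{L^n(\Omega;L^q(w;\mathcal H))}\asymp_{n,q}\Big\|\Big(\int|\Psi(s,\cdot)|_{HS}^2\,ds\Big)^{1/2}\Big\|_{L^n(\Omega;L^q(w))}.
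$$

**(T3)** The Dirichlet heat kernel $h_z(x,y)$ is continuous on $S\times S$ and holomorphic in $\operatorname{Re}z>0$. In each sector $|\arg z|\le\vartheta<\pi/2$ it satisfies $|h_z(x,y)|\lesssim|z|^{-d/2}e^{-\epsilon|x-y|^2/|z|}$ for some $\epsilon>0$ [Da, §3.4].

**(T4)** The supremum of the absolute values of countably many centred, jointly Gaussian variables is either almost surely infinite or integrable. If two finite centred Gaussian families satisfy $\|Y_i-Y_{i'}\|_2\ge\|\tilde Y_i-\tilde Y_{i'}\|_2$ for all $i,i'$, then $\mathbb E\max Y_i\ge\mathbb E\max\tilde Y_i$ (Sudakov–Fernique). See [LT, Chapter 3].

## 2. Kernel and weight estimates

Put $\Pi_t(x)=t^{-d/m}(1+|x|t^{-1/m})^{-d-1}$. In the sectors of (T3), the kernel $p_z$ of $e^{-zL}$ satisfies $|p_z(x,y)|\lesssim\Pi_{|z|}(x-y)$. For $m=2$ this follows directly from (T3). For $m=1$, use the subordination formula
$$
p_z=\frac{\sqrt z}{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-z/(4s)}h_{zs}\,ds,
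$$
which with (T3) gives $|p_z(x,y)|\lesssim|z|(|z|^2+|x-y|^2)^{-(d+1)/2}$.

The eigenvalues of $\mathsf D$ solve $\zeta^2-\rho\zeta+1=0$, so they have positive real part. On $L^2$, the operator $P_t$ has kernel
$$
K_t(x,y)=\frac1{2\pi i}\oint(\zeta-\mathsf D)^{-1}p_{t\zeta}(x,y)\,d\zeta,
$$
where the contour lies in the right half-plane and encloses these eigenvalues. The formula extends holomorphically to $t$ in a small sector. Cauchy's estimate gives
$$
|K_t(x,y)|+t|\partial_tK_t(x,y)|\lesssim\Pi_t(x-y). \tag{3}
$$

By (T1), these kernels define a bounded analytic semigroup on $X$. It is strongly continuous, because for bounded $y$ the functions $P_ty$ are uniformly bounded and converge to $y$ in measure. It is exponentially stable, because this is true on $L^2$, $P_1$ maps $L^1$ to $L^\infty$, and $L^\infty\subset X\subset L^1$. In particular $L^{-1}=\mathsf DA^{-1}$ is bounded.

For $0<\alpha<1$, the operator $A^\alpha P_t$ is a constant multiple of $\int_0^\infty s^{-\alpha}AP_{t+s}\,ds$. Hence, also for Hilbert-valued $y$,
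$$
|A^\alpha P_ty|\lesssim t^{-\alpha}\mathcal M|y|,\qquad0\le\alpha\le1. \tag{4}
$$

We also need the pointwise scaling limit
$$
k^j_\tau(x):=2^{-jd/m}k_{2^{-j}\tau}(2^{-j/m}x)\longrightarrow k^\infty_\tau(x),\qquad \widehat{k_\tau^\infty}(\xi)=e^{-\tau|\xi|^m\mathsf D}e_2. \tag{5}
$$
To prove it, note that $\varepsilon^dh_{\varepsilon^2z}(\varepsilon x,0)$ is the heat kernel of $S/\varepsilon$. These sets eventually contain every ball, so for $z>0$ the kernel converges to the Gauss kernel. Vitali's theorem extends the convergence to $\operatorname{Re}z>0$. Dominated convergence in the two integral formulas above gives (5). By (3), $|k^j_\tau|\lesssim\Pi_\tau$ uniformly in $j$.

Let $\mathbb A_j=\mathbb B_j\setminus\mathbb B_{j+1}$, and set
$$
v_j=2^{j/2}\int_{2^{-j-1}}^{2^{-j}}k_\tau\,d\tau,\qquad \tilde v_j=2^{-j/2}\big(k_{2\cdot2^{-j}}-k_{\frac32\cdot2^{-j}}\big).
$$

**Lemma 3.**

(a) For real numbers $x_j$, $\ \big\|\sum_{j\ge0}|x_j|2^{-j/2}\Pi_{2^{-j}}\big\|_{L^q(w)}\lesssim\|(a_jx_j)\|_{\ell^q}$.

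(b) For $y\in X$, $\ a_j2^{j/2}\int_{\mathbb A_j}|y|\,dx\lesssim\|1_{\mathbb A_j}y\|$.

(c) For all large $j$, $\ \|1_{\mathbb A_j}v_j\|\gtrsim a_j$ and $\|\tilde v_j\|\gtrsim a_j$.

*Proof.* (a) The $A_q$ condition gives $w(\mathbb B_i)\lesssim2^{(j-i)dq/m}w(\mathbb B_j)$ for $i\le j$. Reverse doubling gives $w(\mathbb B_i)\lesssim2^{-\epsilon(i-j)}w(\mathbb B_j)$ for $i\ge j$. On $\mathbb A_i$ we have $\Pi_{2^{-j}}\lesssim2^{jd/m}2^{-(d+1)(j-i)_+/m}$. Therefore, for some $\epsilon'>0$,
$$
\|1_{\mathbb A_i}2^{-j/2}\Pi_{2^{-j}}\|_{L^q(w)}\lesssim2^{-\epsilon'|i-j|}a_j\qquad(i\in\mathbb Z).
$$
Multiply by $|x_j|$, sum over $j$, take the $\ell^q$ norm in $i$, and apply Young's inequality.

(b) Use Hölder's inequality and $(\int_{\mathbb B_j}w^{1-q'})^{1/q'}\lesssim|\mathbb B_j|\,w(\mathbb B_j)^{-1/q}$.

(c) Put $v^\infty=\int_{1/2}^1k_\tau^\infty d\tau$. By (5),
$$
2^{j/2}\int_{\mathbb A_j}|v_j|\to\int_{\mathbb A_0}|v^\infty|,\qquad 2^{j/2}\int_{\mathbb A_j}|\tilde v_j|\to\int_{\mathbb A_0}|k_2^\infty-k_{3/2}^\infty|.
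$$
Both $v^\infty$ and $k_2^\infty-k_{3/2}^\infty$ have nonzero, exponentially decaying Fourier transforms. They are therefore real analytic and do not vanish identically on $\mathbb A_0$. Now apply (b). ∎

We have $k_\tau=P_{\tau/2}k_{\tau/2}$ and $k_\tau'=-Ak_\tau$. So (a) gives
$$
\|k_\tau\|_\alpha+\tau\|k'_\tau\|_\alpha\lesssim a_j\tau^{-1/2-\alpha}\qquad(2^{-j-1}<\tau\le2^{-j},\ \alpha\ge0), \tag{6}
$$
and these norms decay exponentially for $\tau\ge1$. Under (E), part (a) also gives
$$
\Big(\int_0^T|k_\tau|^2d\tau\Big)^{1/2}\lesssim1+\sum_{j\ge0}2^{-j/2}\Pi_{2^{-j}}\in L^q(S,w). \tag{7}
$$

Finally, let $c$ be adapted with paths in $L^2(0,T)$. Put $M(t)=\int_0^tc\,d\beta$, extended constantly outside $[0,T]$. For $x\neq0$, (3) shows that $k_\tau(x)$ vanishes at $\tau=0$ and $\tau=\infty$ and has an integrable derivative. Integration by parts yields
$$
I_4c(t,x)=\int_0^\infty k'_\tau(x)\big(M(t-\tau)-M(t)\big)\,d\tau. \tag{8}
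$$
We always use this version. It is continuous on $[0,T]\times(S\setminus\{0\})$.

## 3. Existence and uniqueness

Assume (E) in this section. For $n\ge2$ and $0\le\alpha<\frac12-\theta$ we have
$$
|I_1y(t,x)|\lesssim\int_0^t\mathcal M|y(s)|(x)\,ds, \tag{9}
$$
$$
\big\|[A^\alpha I_2\Phi]_\mu\big\|_n\lesssim\big\|[\Phi]_{\mu^*}\big\|_n,\qquad \mu^*(ds)=\int_{(s,T]}(t-s)^{-2(\theta+\alpha)}\mu(dt)\,ds, \tag{10}
$$
$$
\|I_3c(t,x)\|_n^2+\|I_4c(t,x)\|_n^2\lesssim\int_0^t|k_{t-s}(x)|^2\|c(s)\|_n^2\,ds. \tag{11}
$$
Estimate (9) follows from (4). For (10), apply (T2) with $\mathcal H=L^2(\mu;\mathbb R^2)$ and the stochastic Fubini theorem, followed by (4) and (T1). Estimate (11) follows from the Cauchy–Schwarz, Burkholder and Minkowski inequalities.

**Lemma 4 (local uniqueness).** Let $\varsigma$ be a stopping time. Suppose that measurable adapted processes $U,U'$ have paths in $\mathcal P$ and satisfy (2) on $\{t<\varsigma\}$. Then $U(t)=U'(t)$ almost surely on $\{t<\varsigma\}$.

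*Proof.* By further stopping, we may assume that $D=1_{[0,\varsigma)}(U-U')$ is bounded in $\mathcal P$. Suppose $D=0$ almost everywhere before time $t_0$. Put $I=[t_0,t_0+h]\cap[0,T]$ and $N=\|1_ID\|_{L^p(\Omega;\mathcal P)}$. By Minkowski's inequality, $\|D\|_{L^p(\Omega\times I;X)}\le N$.

Subtract the two equations and stop the integrands at $\varsigma$. We estimate the contribution of each term to $N$.

- By (9), $I_1$ contributes $\lesssim hN$.
- By (11) with $n=p$, and the Minkowski and Young inequalities, $I_3$ and $I_4$ contribute $\lesssim\|(\int_0^h|k_\tau|^2d\tau)^{1/2}\|_{L^q(w)}\,N$.
- The term $I_2$ contributes $\lesssim h^{1/2-\theta}N$. For $q\le2$, use (10) with $\mu=1_I\,dt$ and then (H). For $q>2$ we have $\mathcal P=L^q(0,T;X)$ and $[D]_{\mu^*}\le\|D\|_{L^2(\mu^*;X)}$. In this case use (10) with $\mu=\delta_t$, then (H), and then Young's inequality in $t$.

By (7), all three factors tend to zero with $h$, independently of $t_0$. Hence $N=0$ for small $h$. Finitely many steps give $D=0$ almost everywhere, and (2) then gives equality at each fixed time. ∎

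**Existence.** By Lemma 4 we can patch together solutions on the sets $\{\|U_0\|\le N\}$. So assume that $U_0$ is bounded. For $n\ge p$ and $\Lambda\ge1$, define
$$
\mathcal N(\phi)=\sup\Big\{\big\|[\phi]_\mu\big\|_n:\int e^{2\Lambda t}\mu(dt)\le1\Big\},\qquad \mathcal N_0(\phi)=\sup_te^{-\Lambda t}\|\phi(t)\|_n.
$$
The first is a variant of the norms in [NVW2]. Taking point masses shows that $\mathcal N_0\le\mathcal N$. For admissible $\mu$, Minkowski's inequality gives $\|\phi\|_{L^n(\Omega;L^2(\mu;X))}\le\mathcal N_0(\phi)$. Thus $B$ is Lipschitz for $\mathcal N$, and $F,G,C$ are Lipschitz for $\mathcal N_0$. By (4), $\mathcal N(P_\cdot U_0)\lesssim\|U_0\|_n$.

For admissible $\mu$ and $\alpha=0$, Fubini's theorem gives
$$
\int_0^Te^{2\Lambda s}\mu((s,T])\,ds\le\frac1{2\Lambda},\qquad\int e^{2\Lambda s}\mu^*(ds)\lesssim\Lambda^{2\theta-1}.
$$
By (9), $[I_1y]_\mu\lesssim\int_0^T\mu((s,T])^{1/2}\|y(s)\|\,ds$. Together with (10), this yields
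$$
\mathcal N(I_1y)\lesssim\Lambda^{-1/2}\mathcal N_0(y),\qquad\mathcal N(I_2\Phi)\lesssim\Lambda^{\theta-1/2}\mathcal N(\Phi).
$$
Since $n\ge\max\{2,q\}$, Minkowski's inequality and (11) give
$$
\mathcal N(I_3c)+\mathcal N(I_4c)\lesssim\Big\|\Big(\int_0^Te^{-2\Lambda\tau}|k_\tau|^2d\tau\Big)^{1/2}\Big\|_{L^q(w)}\mathcal N_0(c).
$$
By (7) and dominated convergence, the first factor on the right tends to zero as $\Lambda\to\infty$.

For large $\Lambda$, the right side of (2) is therefore a strict contraction for $\mathcal N$. The Picard iterates converge almost surely at each time, and by Fatou's lemma also in $\mathcal N$. Their limit $U$ is measurable and adapted and satisfies (2). The iterates do not depend on $n$, so
$$
\sup_{\mu([0,T])\le1}\big\|[U]_\mu\big\|_n<\infty\qquad\text{for every }n<\infty. \tag{12}
$$
These bounds depend on the coefficients only through the constants in (H). They imply $U\in\mathcal P$ almost surely: use Lebesgue measure if $q\le2$, and point masses if $q>2$. This proves the first assertion of (i).

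**Lemma 5.** Let $R=I_1F(\cdot,U)+I_2B(\cdot,U)+I_3G(\cdot,U)$. If $\lambda,\delta\geq0$ and $\lambda+\delta<\frac12-\theta$, then $R$ has a version in $C^\lambda([0,T];X_\delta)$. For bounded $U_0$, the second moment of its norm has a bound that depends on the coefficients only through the constants in (H).

*Proof.* Assume that $U_0$ is bounded. Let $R_{s,t}$ be the part of the integrals defining $R(t)$ taken over $[s,t]$. The sequence $a$ is bounded, so (4), (6), (10) with $\mu=\delta_t$, and (12) give
$$
\|R_{s,t}\|_{L^n(\Omega;X_\alpha)}\lesssim(t-s)^{1/2-\theta-\alpha},\qquad0\le\alpha<\tfrac12-\theta.
$$
Moreover $R(t)-R(s)=(P_{t-s}-1)R_{0,s}+R_{s,t}$. Choose $\alpha\in(\lambda+\delta,\frac12-\theta)$. Then $\|R(t)-R(s)\|_{L^n(\Omega;X_\delta)}\lesssim(t-s)^{\alpha-\delta}$ for every $n$, and Kolmogorov's criterion applies. ∎

## 4. Path regularity

For a continuous function $M$, put
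$$
\xi_j(t)=2^{j/2}\sup_{0\le\tau\le2^{-j}}|M(t)-M(t-\tau)|,\qquad \Xi(M)^2=\sup_{n\ge1}\,\sup_{t\in[0,T]}\frac1n\sum_{j=0}^n\xi_j(t)^2.
$$
Lévy's modulus bounds the single term $\xi_n(t)^2$ by a multiple of $n$. The next lemma gives the same bound for the whole sum.

**Lemma 6.** If $M=\int c\,d\beta$ with $|c|\le1$, then $\mathbb E\,\Xi(M)^2$ is bounded by a constant depending only on $T$.

*Proof.* Fix $n\ge1$ and $t'\in2^{-n}\mathbb Z\cap[0,T+1]$. Let $\Delta_i=[t'-2^{1-i},t'-2^{-i}]$ for $0\le i<n$, and $\Delta_n=[t'-2^{1-n},t']$. Put $\eta_i=2^{i/2}\operatorname{osc}_{\Delta_i}M$.

For $t\in[t'-2^{-n},t']$ and $j\le n$, we have $\xi_j(t)\le\sum_{i=j}^n2^{(j-i)/2}\eta_i$. Young's inequality gives $\sum_{j\le n}\xi_j(t)^2\lesssim\sum_{i\le n}\eta_i^2$.

Condition on the past at the left endpoint of $\Delta_i$. By the exponential martingale inequality, the conditional probability of $\{\eta_i>y\}$ is at most $2e^{-y^2/16}$. Hence the conditional expectation of $e^{\eta_i^2/32}$ is at most $3$. The intervals are consecutive, so $\mathbb E\exp(\sum_i\eta_i^2/32)\le3^{n+1}$. Consequently
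$$
\mathbb P\Big(\max_{t'}\sum_{i\le n}\eta_i^2>y^2n\Big)\le(T+2)\,2^n\,3^{n+1}e^{-y^2n/32}.
$$
Summing over $n$ for large $y$ gives a Gaussian tail bound for $\Xi(M)$. ∎

**Sufficiency in (ii).** Hölder's inequality gives
$$
\|(a_jx_j)\|_{\ell^q(J_l)}\le\|a\|_{\ell^r(J_l)}\|x\|_{\ell^2(J_l)}, \tag{13}
$$
and equality is attained for some $x\neq0$. Taking $x\equiv1$ shows that (C) implies (E).

Split (8) at $\tau=2^{-2^l}$. By (6), the part over large $\tau$ is continuous in $X$ and has norm at most $b_l\sup|M|$, where $b_l$ is deterministic. By (3), the part over small $\tau$ is pointwise $\lesssim\sum_{j\ge2^l}\xi_j(t)2^{-j/2}\Pi_{2^{-j}}$. Lemma 3(a) and (13) bound its norm, uniformly in $t$, by a constant times
$$
\Xi(M)\,\varepsilon_l,\qquad\text{where}\quad\varepsilon_l=\Big(\sum_{i\ge l}\hat a_i^{\,q}\Big)^{1/q}\to0.
$$
So if $c$ is bounded, $I_4c$ is almost surely a uniform limit of continuous $X$-valued paths. Moreover,
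$$
\sup_t\|I_4c(t)\|\lesssim b_l\sup|M|+\varepsilon_l\,\Xi(M). \tag{14}
$$

Now let $C$ be general, and assume as before that $U_0$ is bounded. Truncate $C$ at $\pm N$. Let $U_N$ be the corresponding solution and $M_N$ its martingale. By Lemma 5 and the preceding paragraph, $U_N$ is continuous.

By (12), $\mathbb E\sup|M_N|$ is bounded uniformly in $N$. The bound of Lemma 5 is also uniform in $N$. Lemma 6 gives $\mathbb E\,\Xi(M_N)\lesssim N$. Hence (14) yields
$$
\limsup_{N\to\infty}N^{-1}\,\mathbb E\sup_t\|U_N(t)\|\lesssim\varepsilon_l\qquad\text{for every }l,
$$
so this limit is zero.

Choose $N_0$ with $|C(t,y)|\le N_0(1+\|y\|)$. Let $\varsigma_N=\inf\{t\le T:N_0(1+\|U_N(t)\|)\ge N\}$, with $\inf\emptyset=\infty$. Then $\mathbb P(\varsigma_N=\infty)\to1$. The truncation is inactive before $\varsigma_N$, so Lemma 4 gives $U(t)=U_N(t)$ almost surely on $\{\varsigma_N=\infty\}$. Thus $U$ has a continuous version. ∎

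**Sufficiency in (iii).** Condition (M) implies (C), so $c=C(\cdot,U)$ has bounded paths. By stopping and Lemma 6, $M$ has modulus of continuity $\varpi(h)=\sqrt{h\operatorname{Lg}h}$ up to a finite random constant.

Replacing $t$ by $t+h$ changes $M(t-\tau)-M(t)$ by $\lesssim\varpi(\min\{\tau,h\})$. For $2^{-n-1}<h\le2^{-n}$ with $n\ge1$, equations (6), (8) and (M) give
$$
\begin{aligned}
\|I_4c(t+h)-I_4c(t)\|_\delta&\lesssim\varpi(h)+\sum_{j\ge0}a_j2^{j(\delta+1/2)}\varpi(\min\{2^{-j},h\})\\
&\lesssim2^{-n/2}n^{1/2}\sum_{j\le n}2^{j(1/2-\lambda)}(j+1)^{\sigma-1/2}+\sum_{j>n}2^{-j\lambda}j^\sigma\\
&\lesssim2^{-n\lambda}n^\sigma.
\end{aligned}
$$
The last step uses $0<\lambda<\frac12$. Lemma 5, with a slightly larger $\lambda$, handles $R$. ∎

## 5. The converse statements

### 5.1 Necessity of (E)

Suppose that (E) fails. Then $2d>m$, since for $d=1$, $m=2$ reverse doubling makes $a_j$ decay geometrically.

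Let $U$ be a solution, and put $g=G(\cdot,U)$ and $c=C(\cdot,U)$. Both have paths in $L^2(0,T)$. By (2), $Z(t)=I_3g(t)+I_4c(t)$ belongs to $X$ almost surely. By Fubini's theorem, almost every $t\in(0,T)$ is almost surely an $L^2$-Lebesgue point of $c$. Fix such a $t$. We show that $c(t)=0$ almost surely.

Let $\phi=1_{\mathbb A_0}v^\infty$. For large $j$, put $\zeta_j=2^{j/2}\int Z(t,x)\cdot\phi(2^{j/m}x)\,dx$. Lemma 3(b) gives
$$
\sum_ja_j^q|\zeta_j|^q\lesssim\|Z(t)\|^q. \tag{15}
$$
Set $\psi_j(\tau)=\int k_\tau^j\cdot\phi\,dx$ and $f_j(s)=2^{j/2}\psi_j(2^j(t-s))$. Then
$$
\zeta_j=\int_0^tf_jg\,ds+\int_0^tf_jc\,d\beta.
$$
We have $|\psi_j(\tau)|\lesssim(1+\tau)^{-d/m}$, and this bound is square integrable. So by (5), $\psi_j$ converges in $L^2(0,\infty)$ to some $\psi$. The limit is nonzero, since $\int_{1/2}^1\psi=\int_{\mathbb A_0}|v^\infty|^2>0$.

The functions $f_j$ converge weakly to zero in $L^2(0,t)$, so $\int_0^tf_jg\,ds\to0$ almost surely. To handle the stochastic integral, put $s_j=2^{-j/2}$ and
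$$
c_j=\frac1{s_j}\int_{t-2s_j}^{t-s_j}c(s)\,ds,\qquad Y_j=\int_{t-s_j}^tf_j\,d\beta.
$$
The variable $c_j$ is $\mathcal F_{t-s_j}$-measurable and tends to $c(t)$ almost surely. The variable $Y_j$ is centred Gaussian, with variance tending to $\|\psi\|_{L^2}^2>0$.

The functions $f_j^2$ are dominated by dilates of a decreasing integrable function. The Lebesgue point property therefore gives $\int_0^tf_j^2|c-c(t)|^2ds\to0$ almost surely. Also $\int_0^{t-s_j}f_j^2\,ds\to0$. It follows that
$$
\int_0^tf_j^2\,\big|c-c_j1_{(t-s_j,t]}\big|^2ds\to0\quad\text{a.s.}
$$
This is the quadratic variation of $\int_0^tf_jc\,d\beta-c_jY_j$. Hence $\zeta_j-c(t)Y_j\to0$ in probability.

Suppose that $\mathbb P(c(t)\ne0)>0$. For some $N$, the event $E=\{|c(t)|\ge1/N,\ \|Z(t)\|\le N\}$ has positive probability. The densities of the $Y_j$ are uniformly bounded for large $j$. So there is $\epsilon>0$ such that $\mathbb P(E\cap\{|\zeta_j|\ge\epsilon\})\ge\mathbb P(E)/2$ for all large $j$. Integrating (15) over $E$ gives $\sum a_j^q<\infty$, a contradiction. ∎

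### 5.2 Necessity of (C)

Assume (E) and $C\equiv1$, and put $Z=I_41$. By Lemma 5, it suffices to study $Z$.

By (8) and Fatou's lemma, $t\mapsto\|Z(t)\|\in[0,\infty]$ is lower semicontinuous. On an interval $I=[t_0,t_1]$ with $t_0<t_1$, its supremum $N_I$ therefore equals both its essential supremum and its supremum over rational times. Suppose that $\mathbb P(N_I<\infty)>0$. By (T4), $\mathbb EN_I<\infty$. We deduce (C), using a Gaussian comparison in the style of Marcus and Shepp [MS].

Put $\tau_l=2^{-2^l}$ and $n_l=\tau_{l-1}/(4\tau_l)$. Fix $l_0\ge3$ so large that $\tau_{l_0-1}<t_1-t_0$ and that Lemma 3(c) holds for $j\ge2^{l_0}$. Let $l_1\ge l_0$. Sums over $l$ below run from $l_0$ to $l_1$. Consider the times
$$
t(\mathbf i)=t_0+\sum_l2i_l\tau_l\in I,\qquad i_l\in\{0,\dots,n_l-1\}.
$$
The levels after $l$ contribute at most $\tau_l$ to this sum. So two times whose indices first differ at level $l$ are at least $\tau_l$ apart.

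Take $\varphi\in X^*$ with $\|\varphi\|\le1$. Put $Y(t)=\langle Z(t),\varphi\rangle$ and $\Psi(\tau)=\langle k_\tau,\varphi\rangle$. For $s<t$, the noise on $(s,t)$ alone gives
$$
\mathbb E|Y(t)-Y(s)|^2\ge\int_0^{t-s}\Psi^2.
$$
Let $\sigma_l^2=\frac12\int_{\tau_{l+1}}^{\tau_l}\Psi^2$, and define $\tilde Y(\mathbf i)=\sum_l\sigma_l\,g_{i_{l_0},\dots,i_l}$ with independent standard Gaussians $g$. If $\mathbf i$ and $\mathbf i'$ first differ at level $l$, then $\mathbb E|\tilde Y(\mathbf i)-\tilde Y(\mathbf i')|^2\le\int_0^{\tau_l}\Psi^2$. Apply (T4), and choose the largest Gaussian at each successive level. This gives
$$
\mathbb EN_I\ge\mathbb E\max_{\mathbf i}\tilde Y(\mathbf i)\gtrsim\sum_l\sigma_l\sqrt{\log n_l}\gtrsim\sum_l2^{l/2}\sigma_l.
$$
By Cauchy–Schwarz and the supremum over $\varphi$, we conclude that
$$
\Big\|\int k_\tau\,\chi(\tau)\,d\tau\Big\|\lesssim\mathbb EN_I \tag{16}
$$
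whenever $\chi$ is supported in $(\tau_{l_1+1},\tau_{l_0}]$ and $\|\chi\|_{L^2(\tau_{l+1},\tau_l)}\le2^{l/2}$ for every $l$.

On each block $J_l$, choose numbers $x_j$ with $\|x\|_{\ell^2(J_l)}=2^{l/2}$ that give equality in (13). Apply (16) to $\chi=\sum_j\pm x_j2^{j/2}1_{(2^{-j-1},2^{-j}]}$ and average the $q$-th power over all signs. At each point, Jensen's inequality gives $\mathbb E_\pm|\sum_i\pm x_iv_i|^q\ge|x_jv_j|^q$ for every $j$. The annuli are disjoint, so Lemma 3(c) yields
$$
(\mathbb EN_I)^q\gtrsim\sum_j|x_j|^q\|1_{\mathbb A_j}v_j\|^q\gtrsim\sum_l\hat a_l^{\,q}.
$$
Letting $l_1\to\infty$ gives (C). Thus if (C) fails, then almost surely $N_I=\infty$ for all intervals with rational endpoints, and hence for all intervals. ∎

### 5.3 Necessity of (M)

Again let $C\equiv1$ and $Z=I_41$. Suppose that the supremum in (iii) is finite with positive probability. By Lemma 5, there are a constant $N$ and an event $E$ of positive probability on which
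$$
\|Z(t+h)-Z(t)\|_\delta\le Nh^\lambda(\operatorname{Lg}h)^\sigma
$$
for all dyadic $t$ and $h$ with $0\le t<t+h\le T$.

Let $h=2^{-j}$ and $Q=-hAP_h$. Then $Qv_j=\tilde v_j$ and $\|Qy\|\lesssim h^\delta\|y\|_\delta$. Choose a unit functional $\varphi$ with $\langle\tilde v_j,\varphi\rangle=\|\tilde v_j\|$, and put $Y(t)=\langle QZ(t),\varphi\rangle$. Conditionally on $\mathcal F_t$, the increment $Y(t+h)-Y(t)$ is Gaussian. By Cauchy–Schwarz, its conditional variance satisfies
$$
\int_0^h\langle Qk_\tau,\varphi\rangle^2d\tau\ge\|\tilde v_j\|^2.
$$
Whatever its conditional mean, its absolute value exceeds $\sqrt j\,\|\tilde v_j\|$ with conditional probability at least $\pi_j\asymp j^{-1/2}e^{-j/2}$. The probability that this happens for none of the $\lfloor T2^j\rfloor$ consecutive increments is at most $(1-\pi_j)^{\lfloor T2^j\rfloor}$. This tends to zero, because $\log2>\frac12$.

For all large $j$, such an increment therefore occurs at some point of $E$. Lemma 3(c) then gives $a_j\sqrt j\lesssim N2^{-j(\lambda+\delta)}j^\sigma$, which is (M). This completes the proof of Theorem 1. ∎

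## 6. Point feedback in every dimension

Weights allow large $q$, and hence pointwise observation away from the force. Given the estimates of Section 2, this needs only the usual subcritical fixed point argument.

**Theorem 7.** Let $q\ge2$ and $w=|x|^\gamma\in A_q$, and suppose that
$$
\frac d{mq}<\alpha<\min\Big\{\kappa,\frac12-\theta\Big\}.
$$
Assume (H), except that $G$ and $C$ need only be defined, Lipschitz and of linear growth on $X_\alpha$. Let $U_0\in X_\alpha$. Then (2) has a unique solution with paths in $C([0,T];X_\alpha)$, and $u,\dot u,Lu$ are continuous on $[0,T]\times(S\setminus\{0\})$.

In particular, $G$ and $C$ may be Lipschitz functions of the values of $u$, $\dot u$ and $Lu$ at finitely many points of $S\setminus\{0\}$.

Such parameters exist for every $d$ and every $\theta<\frac12$: take $q$ large, and note that $\kappa\uparrow\frac12$ as $\gamma\uparrow d(q-1)$.

*Proof.* Let $x$ range over a compact subset of $S\setminus\{0\}$. The function $w^{1-q'}$ is integrable on $S$ and bounded away from the origin. Hölder's inequality and (3) therefore give $|P_ty(x)|\lesssim t^{-d/(mq)}\|y\|$ for $t\le1$. For $t\ge1$ there is exponential decay.

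The operator $A^{-\alpha}$ is a multiple of $\int_0^\infty t^{\alpha-1}P_t\,dt$. It follows that $X_\alpha$ embeds continuously into the continuous functions on that compact set. Since $L^{-1}=\mathsf DA^{-1}$, the point values of $u$ are also bounded functionals of $U\in X_\alpha$.

Put $\epsilon=\min\{\kappa,\frac12-\theta\}-\alpha>0$. By (4) and (6), for $\tau\le T$,
$$
\|A^\alpha P_\tau\|+\|A^{\alpha+\theta}P_\tau\|+\|k_\tau\|_\alpha\lesssim\tau^{\epsilon-1/2}.
$$
Hypothesis (H) with point masses says that $B:X\to\gamma(H,X)$ is Lipschitz and of linear growth. Since $q\ge2$, (T2) and Minkowski's inequality show that the right side $\mathcal T$ of (2) satisfies, for $n\ge2$,
$$
\|\mathcal TU(t)-\mathcal TU'(t)\|^2_{L^n(\Omega;X_\alpha)}\lesssim\int_0^t(t-s)^{2\epsilon-1}\|U(s)-U'(s)\|^2_{L^n(\Omega;X_\alpha)}\,ds.
$$
For bounded $U_0$ and large $\Lambda$, the map $\mathcal T$ is thus a contraction for the norm $\sup_te^{-\Lambda t}\|U(t)\|_{L^n(\Omega;X_\alpha)}$.

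The proof of Lemma 5 now applies to all four integrals, with $\frac12-\theta$ replaced by $\alpha+\epsilon$. It gives continuity in $X_\alpha$. Stopping in the last inequality gives uniqueness among continuous solutions and removes the boundedness assumption on $U_0$. ∎
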